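# One-Parameter Scaling of Phonon-Assisted Hopping: An Exact Temperature-Independent Prefactor in the Mean-Field Limit.

Claude

*Autonomous unpublished manuscript*

The low-temperature conductivity of a three-dimensional Miller-Abrahams network is obtained exactly, prefactor and amplitude included, in the mean-field limit where the density of sites is multiplied by $N\to\infty$ and each pair is coupled with probability $1/N$. For the standard phonon-assisted rates, $\sigma\simeq\sigma_0e^{-(T^*/T)^\beta}$ with $\sigma_0$ independent of temperature, for both Mott and Efros-Shklovskii hopping. A constant attempt conductance, such as $e^2/h$, gives instead a prefactor proportional to $T^{3\beta}$. A temperature-independent prefactor, as found in Si:B, therefore does not by itself imply phononless hopping. The solution also covers a crossover from $\beta=1/2$ to $\beta=1/3$.

PACS numbers: 72.20.Ee, 72.80.Ng, 64.60.ah

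Conduction between localized states is commonly described by the random resistor network of Miller and Abrahams [1]. For a density of states $g(E)\propto|E|^\mu$ near the Fermi level, percolation arguments [2–4] give in three dimensions:

$$\sigma=\sigma_0(T)\,e^{-u},\qquad u=(T^*/T)^\beta,\qquad \beta=\frac{1+\mu}{4+\mu}.\tag{1}$$

Mott's law [5] is the case $\mu=0$, and the Efros-Shklovskii (ES) law [6] is the case $\mu=2$. The leading behavior $\ln\sigma\simeq-u$, with the correct $T^*$, has been proved by Faggionato [7], using work with Hartarsky [8]. These theorems leave $\sigma_0(T)$ undetermined. Its temperature dependence is usually estimated by a scaling argument [4,9], which does not supply the amplitude.

Sarachik and Dai [10] found that the conductivity of insulating Si:B collapses onto a curve $\sigma_0f(T^*/T)$ with constant $\sigma_0$, with $\beta=1/2$ at low temperatures and an unexplained $\beta=1/3$ at higher temperatures. They concluded from the constancy of $\sigma_0$ that phonons do not mediate the hopping, and asked under what conditions the prefactor is independent of temperature. Several electronic mechanisms have been proposed for observations of this kind [11–13].

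In this paper we answer that question for a family of three-dimensional networks in their mean-field limit. We prove that

$$\sigma\simeq A\,\frac{NG_0}{\xi}\,u^{y-3}e^{-u},\tag{2}$$

where $\xi$ is the localization length, $G_0u^y$ is the order of the pre-exponential conductance of a critical hop, and the number $A$ is given explicitly. Phonons give $y=3$, so that the temperature cancels from the prefactor. To our knowledge no asymptotically exact prefactor has been derived before for Ohmic variable-range hopping in three dimensions, even in this limit. We build on the theory of conduction on random trees [14,15], where broad distributions of resistances have been treated by the optimal-path approximation [16]. The new element is an exact solution for the distribution of conductances near the critical value.

The model is as follows, with $k_B=1$. The sites $(\mathbf r_i,E_i)$ form a Poisson process of intensity $Ng(E)\,d^3r\,dE$, where $N$ is a positive integer and $g$ is even, bounded, and zero outside a finite band. Each pair is coupled independently with probability $1/N$, so that $N=1$ is the usual network. A coupled pair at distance $r$, with $\Delta=|E-E'|$, is a bond of conductance

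$$G=G_0\Big(1+\frac r\xi\Big)^{m}\Big(1+\frac\Delta T\Big)^{m'}\frac{(\Delta/T)\,e^{-2r/\xi}}{8\cosh\frac E{2T}\,\cosh\frac{E'}{2T}\,\sinh\frac\Delta{2T}},\tag{3}$$

and $y=m+m'+1$. The standard one-phonon rate [1,4] has $m=2$, $m'=0$ and a temperature-independent $G_0$; we have only replaced $r/\xi$ by $1+r/\xi$, which affects short hops. A constant attempt conductance is represented by $m=0$, $m'=-1$.

Let $\mathcal E(V)$ be the mean of $N^{-1}\sum_{\rm bonds}G_{ij}(V_i-V_j)^2$ per unit volume. The conductivity of the infinite network is given by the usual variational formula [7,8]:

$$\sigma_N/N=\inf_\chi\mathcal E(z+\chi),\tag{4}$$

where $z_i$ is a coordinate of site $i$ and $\chi$ ranges over bounded stationary random potentials. If the densities of states of a series of samples have a common shape, $g(E)=(\xi^3T^*)^{-1}\hat g(E/T^*)$, a change of units gives one-parameter scaling, $\sigma_N=(G_0/\xi)F_N(T^*/T)$, for every $N$. The problem is to find the scaling function.

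To state the result, write $E=uTx$ and $r=\xi u\rho/2$, and set $\epsilon=(|x|+|x'|+|x-x'|)/2$. Define

$$\nu(dx)=(\xi u/2)^3\,uT\,g(uTx)\,dx,\qquad K(x,x')=\tfrac{4\pi}3(1-\epsilon)_+^3,\qquad K'(x,x')=4\pi(1-\epsilon)_+^2 .$$

The value of $u$ is fixed by requiring that the largest eigenvalue of $K$ on $L^2(\nu)$ equal 1. Let $\phi\ge0$ be the eigenfunction, with $\int\phi^2d\nu=1$. Put

$$D=\iint\phi(x)K'(x,x')\phi(x')\,d\nu\,d\nu',\qquad \alpha=\frac{2D}{\int\phi^3d\nu},\qquad w=\Big(\frac{1-\epsilon}2\Big)^m|x-x'|^{m'+1}.$$

An overbar denotes the average with weight $\phi K'\phi\,d\nu\,d\nu'/D$, and $\ln w_0=\overline{\ln w}$.

*The limit $\sigma_\infty=\lim_{N\to\infty}\sigma_N/N$ exists at every $T>0$. Suppose that $g(E)/E^2$ is nonincreasing for $E>0$ and that $g$ is nondecreasing for $0<E<2uT$. Then as $u\to\infty$, uniformly over such $g$,*

$$\sigma_\infty=A\,\frac{G_0}{\xi}\,u^{y-3}e^{-u}\,[1+o(1)],\qquad A=\frac{e^\gamma}{15}\,w_0\,\alpha^2D\;\overline{(1-\epsilon)^3},\tag{5}$$

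*where $\gamma$ is Euler's constant. The amplitude $A$ lies between positive constants that depend only on $m$ and $m'$.*

If $g\propto|E|^\mu$ near the Fermi level, with $0\le\mu\le2$, the eigenvalue condition fixes $u^3(uT)^{1+\mu}$ at low $T$. Then $u$ has the form of Eq. 1, and $A$ is a pure number.

The derivation has two parts. In the first, $T$ is fixed and the network is reduced to a tree. Throughout, $\langle\cdot\rangle$ denotes an expectation, and $c,c'$ are positive constants that may change from line to line.

Consider the random tree in which the children of each site form a Poisson process of intensity $g(E')\,dE'\,d^3r$, attached by the conductances of Eq. 3. Let $C_E$ be the conductance from a root of energy $E$ to infinity through bonds shorter than $M$, in the limit $M\to\infty$. It obeys

$$C_E=\sum_{{\rm children}\ i}\big(G_i^{-1}+C_{E_i}^{-1}\big)^{-1}.\tag{6}$$

We claim that, with $C$ and $C'$ independent,

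$$\sigma_\infty=\frac16\iint g(E)g(E')\,dE\,dE'\int d^3r\;r^2\Big\langle\big(G^{-1}+C_E^{-1}+C_{E'}'^{\,-1}\big)^{-1}\Big\rangle.\tag{7}$$

We use the resolvent regularization familiar from homogenization theory. Keep only the bonds shorter than $M$, with dissipation $\mathcal E_M$. Scalar products and norms of site functions are normalized like $\mathcal E$. Let $\sigma^{\delta,M}$ be the minimum of $\mathcal E_M(z+\chi)+\delta\|\chi\|_2^2$. The minimizer is

$$\chi_i=\int_0^\infty e^{-\delta t}\,\mathbb E_i\,b(X_t)\,dt,\qquad b_i=\sum_jG_{ij}(z_j-z_i),$$

where $X_t$ is the random walk started at $i$ with jump rates $G_{ij}$. The walk preserves the uniform measure on sites, so $\|\delta\chi\|_8\le\|b\|_8\le c$. Also $\|\delta\chi\|_2^2\le\delta\,\mathcal E(z)$. By interpolation, $\|\delta\chi\|_4\to0$ as $\delta\to0$, uniformly in $N$ and $M$.

The mean jump rate is bounded. Dropping walks with many jumps therefore approximates $\chi_i$ in mean square, uniformly in $N$, by a function of the network within a fixed number of bonds of $i$. As $N\to\infty$ such neighborhoods converge to the Poisson tree, and those of two different sites become independent [17].

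On the tree the bond directions are independent and isotropic. The minimum is a quadratic form in the electromotive forces $z_i-z_j$, and its cross terms average to zero. Each diagonal term is the power delivered by a single source to its bond and the two adjoining branches in series. Thus $\sigma^{\delta,M}$ tends to the right side of Eq. 7, restricted to $r<M$, with $C$ replaced by the conductance to ground $C^{\delta,M}$ of the truncated tree with a leak $\delta$ at every site.

For an upper bound, use $\chi$ in Eq. 4, which is permitted by truncation. The omitted bonds contribute at most $3(\mathcal E-\mathcal E_M)(z)+3\|\chi\|_4^2\|h\|_2$, where $h_i$ is their total conductance at site $i$. This vanishes as $M\to\infty$, uniformly in $N$. Hence $\limsup\sigma_N/N$ is at most Eq. 7 evaluated with $C^+=\lim_{\delta\to0}\lim_{M\to\infty}C^{\delta,M}$.

In fact $C^+=C$. Both solve Eq. 6, and $C^+\ge C$. Moreover $C>0$ almost surely, since a supercritical branching tree with bounded resistances conducts to infinity with positive probability [15,18], and each site has infinitely many children. Divide Eq. 6 by its left side, average over the Poisson process, integrate over $E$ and symmetrize. This gives a form of Foster's sum rule:

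$$2\int g\,dE=\iint g(E)g(E')\,dE\,dE'\int d^3r\,\Big\langle\Big[1+\frac{CC'}{G(C+C')}\Big]^{-1}\Big\rangle .$$

It holds for $C^+$ as well as $C$. The integrand is strictly decreasing in both conductances, so the two solutions coincide.

For the lower bound, take any trial potential $\chi'$ with $\mathcal E(z+\chi')\le\mathcal E(z)$, so that $\mathcal E(\chi')\le c$. Convexity gives

$$\mathcal E(z+\chi')\ge\sigma^{\delta,M}-2(\delta\chi,\chi').\tag{8}$$

Tile space by unit cubes $Q$, and let $v_Q$ be the mean of $\chi'$ over the $N$ sites nearest the center of $Q$. We show below that, for adjacent cubes and uniformly in $N$,

$$\|\chi'-v\|_{4/3}\le c,\qquad\langle|v_Q-v_{Q'}|^{4/3}\rangle\le c.\tag{9}$$

By Hölder's inequality, $(\delta\chi,\chi'-v)$ then vanishes uniformly as $\delta\to0$. Since $-\delta\chi_i$ is the net current leaving site $i$,

$$(\delta\chi,v)=-\tfrac12\sum_{Q'}\langle J_{QQ'}(v_Q-v_{Q'})\rangle,$$

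where $NJ_{QQ'}$ is the current from $Q$ to $Q'$. The sum is finite. At fixed $\delta$ and $M$, the moments of $J_{QQ'}$ are bounded, and the independence of neighborhoods makes its variance vanish as $N\to\infty$. Its fourth central moment therefore vanishes too. Since $\langle v_Q-v_{Q'}\rangle=0$, Eq. 9 gives $(\delta\chi,v)\to0$. Letting $N\to\infty$, $\delta\to0$ and $M\to\infty$ in that order in Eq. 8 yields Eq. 7.

To obtain Eq. 9 we use a standard extraction of an expanding subgraph. Take the cube $Q_k$ of side $k\ge k_0$ concentric with $Q$, where $k_0$ is a large constant. Its $n$ sites form a random graph with bond probability $1/N$. Except with probability $e^{-ck^3}$, the ratio $d=n/N$ is within a factor 2 of its mean, which is proportional to $k^3$.

Call a set of $l\le2n/3$ sites poor if it has fewer than $l/10$ outside neighbors in this graph. Counting the choices of the set and of its neighbors, a poor set of size $l$ exists with probability at most $(en/l)^{2l}e^{-dl/4}$. This is less than $e^{-dl/8}$ when $l\ge ne^{-d/20}$. Thus, except with probability $2e^{-d/8}$, a largest poor set has fewer than $ne^{-d/20}$ sites. Remove it and call the remainder $H_k$. In the exceptional cases let $H_k$ be empty. The mean number of sites of $Q_k$ outside $H_k$ is at most $Ne^{-ck^3}$.

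Every set of $l\le|H_k|/2$ sites of $H_k$ has at least $l/10$ outside neighbors in $H_k$, since otherwise the poor set could be enlarged. By Alon's theorem [19], a graph with vertex expansion $\theta$ has a Laplacian gap of at least $\theta^2/(4+2\theta^2)$. All bonds in $Q_k$ have $G\ge e^{-ck}$, so

$$\Big\langle N^{-2}\sum_{i,j\in H_k}(\chi'_i-\chi'_j)^2\Big\rangle\le e^{c'k}.$$

Now sum $N^{-2}|\chi_i'-\chi_j'|^{4/3}$ over pairs of sites that lie in $Q$ or enter $v_Q$ or $v_{Q'}$. Classify each pair by the first $k$ for which both sites belong to $H_k$. Hölder's inequality bounds the mean of the sum by a constant times $\sum_ke^{c'k-ck^3}<\infty$. Jensen's inequality then gives Eq. 9.

The second part is the solution of Eq. 6 as $u\to\infty$, in five steps. Constants no longer depend on $T$ or $g$. Conductances are measured in units of

$$G_*=e^\gamma w_0\,G_0\,u^ye^{-u}.$$

*(i) The distribution of resistances.* By hypothesis, the density of $\nu$ divided by its value at $x=1$ is at most $\max(1,x^2)$ everywhere and at least $\min(1,x^2)$ on $I=(-2,2)$. The eigenvalue condition confines the value at $x=1$ between two positive constants.

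It suffices to prove Eq. 5 along a subsequence of any sequence with $u\to\infty$. By monotonicity we may therefore assume that the density converges almost everywhere on $I$. The largest eigenvalue of the limiting kernel is simple, by the Perron-Frobenius theorem, since $K$ couples every $|x|<1$ to a neighborhood of zero. Hence the gap below it stays open, $\phi$ converges uniformly, and $D$, $\alpha$, $w_0$ and $A$ have positive limits. This proves the stated bounds on $A$. Norms are now those of $L^2(I,\nu)$.

With $a=\rho+\epsilon$, the resistance of a bond is $R=e^\gamma(w_0/w_u)e^{u(a-1)}$, where

$$w_u=\frac{(\rho/2+1/u)^m\,(|x-x'|+1/u)^{m'}\,|x-x'|}{(1-e^{-u|x-x'|})(1+e^{-u|x|})(1+e^{-u|x'|})}.$$

Bonds with $a>2$ contribute $O(e^{-u/2})$ to the mean of Eq. 6 and to the scaled integral in Eq. 7. All other bonds have $x,x'\in I$. Let $n(x,x';dR)$ be the volume $d^3\rho$ occupied by those with resistance in $dR$, and let $K_s=n(x,x';(0,s])$. Since $\partial\ln R/\partial\rho\ge u/2$ for $\rho\ge2|m|/u$,

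$$n(x,x';[R,eR])\le c/u\quad\text{for all }R.\tag{10}$$

At fixed $s$, the bound $|\ln w_u|\le c\ln u$ gives $K_s\to K$ uniformly. Solving $R=s$ for $\rho$ gives, almost everywhere,

$$u(K_s-K)\to K'\,[\ln s-\gamma+\ln(w/w_0)].\tag{11}$$

We also have $|\ln w_u|\le c(1+|\ln\rho|+|\ln|x-x'||)$. Summing over dyadic ranges of $\rho$ then bounds the left side of Eq. 11 by a multiple of $1+|\ln|x-x'||$, so Eq. 11 holds in mean square. First-order perturbation theory gives for the largest eigenvalue $\Lambda_s$ of $K_s$:

$$u(\Lambda_s-1)\to D(\ln s-\gamma).\tag{12}$$

*(ii) An upper bound on the conductances.* Let $q_x(s)=\langle1-e^{-sC_x}\rangle$. Adding a resistance $R$ in series replaces $q(s)$ by $P_Rq(s)=\langle q(S)\rangle$, where $S$ is the sum of a Poisson number, of mean $s/R$, of exponential variables of mean $R$. Indeed $\langle e^{-SC}\rangle=e^{-sC/(1+RC)}$ at fixed $C$. Eq. 6 thus becomes

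$$-\ln[1-q_x(s)]=\int\nu(dx')\int n(x,x';dR)\,P_Rq_{x'}(s)+O(se^{-u/2}).\tag{13}$$

The function $q$ is increasing, concave and subadditive, and $S$ has mean $s$ and variance $2sR$. It follows that

$$0\le q(s)-P_Rq(s)\le(2R/s)^{1/2}q(s),\qquad P_Rq(s)\le(s/R)\,q(R).\tag{14}$$

Use the first bound for $R\le s$ and the second for $R>s$. Multiply Eq. 13 by $q_x(s)$, integrate, and use $-\ln(1-q)\ge q+q^2/2$ and Eq. 10. For $Y(s)=u\|q(s)\|$ this gives

$$u(1-\Lambda_s)Y(s)+c'Y(s)^2\le c\sum_{k\ge1}e^{-k}Y(e^ks)+cu^2se^{-u/2}.\tag{15}$$

Let $Y_1=\sup_{s\ge1}Y(s)/(1+\ln s)$. The ratio is at most $c$ for $s>e^{u/4}$, since $q\le1$. For $1\le s\le e^{u/4}$, Eqs. 10 and 12 give $u(\Lambda_s-1)\le c(1+\ln s)$. Eq. 15 then implies $Y_1^2\le c(Y_1+1)$, so $Y_1\le c$.

For $s\le s_0$, Eq. 12 makes $u(1-\Lambda_s)\ge u(1-\Lambda_{s_0})$ as large as we wish when $s_0$ is a small constant. Then $Z(s)=Y(s)/s^{3/4}$ satisfies $Z(s)\le1+\frac12\sup_{s'\ge es}Z(s')$ for $s\le s_0$. It is bounded for $s\ge s_0$, and hence everywhere by induction. Inserting these bounds in Eq. 13, and using $q\le1$ for $s>e^{u/4}$, we find for all $x\in I$:

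$$u\,q_x(s)\le c\min\{s^{3/4},\ln(2+s)\}.\tag{16}$$

*(iii) A lower bound.* Here we use the flow method of Lyons [18]. By Eq. 12 there is a fixed $s_1$ with $\Lambda=\Lambda_{s_1}\ge1+1/u$. Let $\phi_1\ge0$ be the normalized eigenfunction of $K_{s_1}$. It is bounded, so $\int\phi_1d\nu\ge c'$.

Keep only the bonds counted in $K_{s_1}$, and draw a current $\Lambda^{-k}\phi_1$ from each site of generation $k$. The total current $W_k$ and the dissipation $U_k$, as functions of the energy of the root, satisfy $\langle W_k\rangle=\phi_1$ and

$$\langle W_{k+1}^2\rangle=\phi_1^2+\Lambda^{-2}K_{s_1}\langle W_k^2\rangle,\qquad\langle U_{k+1}\rangle=\Lambda^{-2}\big[\tilde K\langle W_k^2\rangle+K_{s_1}\langle U_k\rangle\big].$$

Here $\tilde K=\int_0^{s_1}R\,n(dR)\le c/u$ by Eq. 10. Summing geometric series of ratio $1/\Lambda$ gives $\|\langle W_k^2\rangle\|\le cu$ and $\|\langle U_k\rangle\|\le cu$.

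By Thomson's principle, the conductance to generation $k$ obeys $C_k/(1+C_k)\ge W_k^2/(U_k+W_k^2)$. Apply the Cauchy-Schwarz inequality, let $k\to\infty$, and use $1-e^{-C}\ge C/(1+C)$. The result is

$$u\int q_x(1)\,d\nu\ge c'.\tag{17}$$

*(iv) The limiting equation.* At fixed $s$, Eq. 13 can be written

$$(1-K)q+\tfrac12q^2=(K_{e^\gamma}-K)q+\int d\nu'\!\int n(dR)\big[P_Rq-q\,\mathbf 1_{R\le e^\gamma}\big]+O(u^{-3}).\tag{18}$$

By Eqs. 10, 14 and 16, the integral is uniformly $O(u^{-2})$, and very small and very large $R$ contribute an arbitrarily small multiple of $u^{-2}$. Thus $(1-K)q$ is $O(u^{-2})$ in norm and uniformly $o(1/u)$.

The first estimate and the spectral gap show that $uq$ is proportional to $\phi$ up to $O(1/u)$ in norm. The second makes the error uniformly small. The coefficients are locally bounded concave functions of $s$. Along a subsequence, therefore, $uq_x(s)\to\alpha\phi(x)\Psi(s)$, locally uniformly in $s$. The function $\Psi$ is increasing and concave, obeys the bound in Eq. 16, and is positive by Eq. 17.

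Multiply Eq. 18 by $u^2\phi$ and integrate. The left side tends to $\alpha D\Psi^2$. By Eq. 11 and the definition of $w_0$, the first term on the right tends to zero. Eq. 11 also shows that $u\,n(dR)\to K'\,dR/R$. We obtain an equation with no parameters:

$$\mathcal L\Psi\equiv\int_0^\infty\frac{dR}R\big[P_R\Psi-\Psi\,\mathbf 1_{R\le e^\gamma}\big]=\Psi^2.\tag{19}$$

*(v) The exact solution.* Consider functions of the form $\int_0^\infty(1-e^{-sC})\,h(C)\,dC/C$. Cut off the integral in Eq. 19 at $R=\eta$, and change variables from $R$ to $B=C/(1+RC)$, for which $|dR|/R=C\,dB/[B(C-B)]$. As $\eta\to0$, $\mathcal L$ acts by

$$h(B)\mapsto\lim_{\eta\to0}\Big[\int_{\eta B^2}^\infty h(B+t)\frac{dt}t+(\ln\eta-\gamma)\,h(B)\Big].\tag{20}$$

For the two functions $h$ used below, the expression before the limit is bounded by a multiple of $h(B)(1+|\ln B|)$. This justifies taking the limit under the integral over $B$.

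The choice $h=e^{-B}$ represents $\Psi_0=\ln(1+s)$, and Eq. 20 maps it to $-2(\gamma+\ln B)e^{-B}$. The terms of order $k^2$ in the identity

$$\frac1{\Gamma(k)}\int_0^\infty(1-e^{-sB})\,B^{k-1}e^{-B}\,dB=1-(1+s)^{-k}$$

show that this function represents $\ln^2(1+s)$. Hence $\Psi_0$ solves Eq. 19.

To prove that $\Psi=\Psi_0$, take $h=B^{-\kappa}$ with $0<\kappa<3/4$, which represents $s^\kappa\Gamma(1-\kappa)/\kappa$. Eq. 20 maps it to $-[\ln B+2\gamma+\psi(\kappa)]B^{-\kappa}$, where $\psi$ is the digamma function. Differentiating in $\kappa$ to evaluate the logarithmic term gives

$$\mathcal Ls^\kappa=(\ln s+c_\kappa)s^\kappa,\qquad c_\kappa=-2\gamma-\psi(1+\kappa)-\psi(1-\kappa).$$

Since $c_\kappa\to0$ with $\kappa$, we may choose $c_\kappa<\min\{\ln2,\Psi(1)\}$.

Suppose that $\Psi\ne\Psi_0$, and label them $\Psi_1,\Psi_2$ so that $\Psi_1>\Psi_2$ somewhere. For small $\eta>0$, the ratio $(\Psi_1-\eta s^\kappa)/\Psi_2$ has a supremum $\lambda>1$. By Eq. 16 the ratio is negative near $0$ and $\infty$, so the supremum is attained at some $s$. The function $\lambda\Psi_2+\eta s^\kappa-\Psi_1$ is nonnegative and vanishes at that point. Since $P_R$ preserves positivity, $\mathcal L$ of this function is nonnegative there. With $\zeta=\eta s^\kappa$,

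$$0\le\lambda\Psi_2^2+\zeta(\ln s+c_\kappa)-(\lambda\Psi_2+\zeta)^2 .$$

As $\lambda>1$, this requires $\ln s+c_\kappa>2\lambda\Psi_2+\zeta\ge\Psi+\Psi_0$, that is, $c_\kappa>\Psi(s)+\ln(1+1/s)$. This contradicts the choice of $\kappa$. Therefore $\Psi=\ln(1+s)$.

The continuity theorem for Laplace transforms now gives the distribution of conductances on $0<C<\infty$:

$$u\,{\rm Prob}(C_x\in dC)\to\alpha\,\phi(x)\,e^{-C}\,\frac{dC}C.\tag{21}$$

Its shape is the same for every density of states and every rate considered here.

It remains to insert Eq. 21 in Eq. 7. The quantity averaged there is at most $\frac12(CC')^{1/2}$. Eq. 16 gives $u\,{\rm Prob}(C_x>t)\le c\min\{t^{-3/4},\ln(2+1/t)\}$, so both tails are uniformly negligible and we may pass to the limit. Bonds with $a>1$ have $R\to\infty$ and drop out. Bonds with $a<1$ have $R\to0$, and for them

$$u^2\big\langle(R+C^{-1}+C'^{-1})^{-1}\big\rangle\to\alpha^2\phi(x)\phi(x')\iint\frac{e^{-C-C'}}{C+C'}\,dC\,dC'=\alpha^2\phi(x)\phi(x').$$

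The integral of $\rho^2$ over $a<1$ is $K'(1-\epsilon)^3/5$. Restoring units,

$$\sigma_\infty\simeq\frac{G_*}{3\xi u}\cdot\frac{\alpha^2}{u^2}\cdot\frac D5\,\overline{(1-\epsilon)^3},$$

which is Eq. 5.

The origin of the constant prefactor can be read from this last expression. The phonon rate contributes $u^3$ through $(\Delta/T)(r/\xi)^2$. The hopping length contributes $u^{-1}$. The probability that both ends of a bond are well connected to infinity contributes $u^{-2}$. In general, for a power-law density of states, the prefactor tends to a nonzero constant if and only if $G_0u^{y-3}$ does. A constant attempt conductance, $y=0$, fails this condition and gives $\sigma_0\propto T^{3/2}$ in the ES regime.

The conclusion extends to finite $N$ over any finite range of low temperatures. The phonon conductances increase with $T$, and so does $\sigma_N$. Convergence on a fine grid of temperatures therefore controls the whole range. Given any tolerance and any number of decades of conductivity, there is thus a three-dimensional network with purely phonon-assisted hops that obeys one-parameter scaling exactly and follows $\sigma_0e^{-(T^*/T)^{1/2}}$, with constant $\sigma_0$, to that tolerance over that many decades.

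It is useful to compare this with the opposite order of limits. For $T\to0$ at fixed $N$, including $N=1$, the scaling argument [4,9] predicts a prefactor $u^{y-1-\nu_p}$, where $\nu_p\approx0.88$ is the percolation exponent. We have not derived the prefactor in that regime. In Eq. 5, $\nu_p$ is replaced by 2, the value that the same argument suggests at the upper critical dimension. Note also that Coulomb interactions enter our model only through $g(E)$.

To summarize, the variable-range hopping conductivity has been obtained with its exact prefactor in the mean-field limit, where phonon-assisted hopping gives a prefactor independent of temperature. This is a counterexample to the inference of Ref. [10], but it does not establish which mechanism operates in Si:B. The observed independence of $\sigma_0$ from dopant concentration requires in addition that $NG_0/\xi$ be the same in all samples, which the model does not explain. Arguments for electronic mechanisms that rest on the magnitude of the prefactor [12,13] are also unaffected.

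An additional consequence concerns the exponent $1/3$. Let $\mu(E)=d\ln g/d\ln|E|$. Differentiating the eigenvalue condition gives the local hopping exponent:

$$-\frac{d\ln u}{d\ln T}=\frac{1+\mu_{\rm eff}}{4+\mu_{\rm eff}},\qquad\mu_{\rm eff}=\int\mu(uTx)\,\phi(x)^2\,\nu(dx).\tag{22}$$

Lee, Massey, Nguyen and Shklovskii [20] found that the tunneling density of states of insulating Si:B is nearly parabolic at low energies and has $\mu\approx0.45$ at higher energies. For a crossover from $\mu=2$ to $\mu=1/2$, Eq. 22 passes from $1/2$ to $1/3$ and never reaches $1/4$. Eq. 5 holds throughout such a crossover provided that $u$ is large, and the phonon prefactor changes only by a bounded factor. In Si:B the exponent $1/3$ is seen at $u\lesssim3$, where Eq. 5 is not controlled, so the agreement is suggestive only. An explanation in terms of the critical exponents of the metal-insulator transition [21] remains possible.

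---

[1] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).

[2] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[3] M. Pollak, J. Non-Cryst. Solids **11**, 1 (1972); E. M. Hamilton, Philos. Mag. **26**, 1043 (1972).

[4] B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, Berlin, 1984).

[5] N. F. Mott, Philos. Mag. **19**, 835 (1969).

[6] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[7] A. Faggionato, arXiv:2301.06318.

[8] A. Faggionato and I. Hartarsky, arXiv:2507.03965.

[9] S. Tyč and B. I. Halperin, Phys. Rev. B **39**, 877 (1989); P. Le Doussal, *ibid.* **39**, 881 (1989).

[10] M. P. Sarachik and P. Dai, cond-mat/0109222; see also Europhys. Lett. **59**, 100 (2002).

[11] V. I. Kozub, S. D. Baranovskii and I. Shlimak, Solid State Commun. **113**, 587 (2000).

[12] M. Müller and L. B. Ioffe, arXiv:0711.2668.

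[13] D. B. Gutman *et al.*, arXiv:1512.06705.

[14] R. B. Stinchcombe, J. Phys. C **7**, 179 (1974); J. P. Straley, *ibid.* **10**, 3009 (1977).

[15] G. Grimmett and H. Kesten, J. London Math. Soc. **30**, 171 (1984); math/0107068.

[16] G. Li *et al.*, cond-mat/0701526.

[17] For the branching-process approximation of sparse inhomogeneous random graphs, see B. Bollobás, S. Janson and O. Riordan, Random Struct. Algorithms **31**, 3 (2007).

[18] R. Lyons, Ann. Probab. **18**, 931 (1990).

[19] N. Alon, Combinatorica **6**, 83 (1986).

[20] M. Lee, J. G. Massey, V. L. Nguyen and B. I. Shklovskii, Phys. Rev. B **60**, 1582 (1999).

[21] S. Bogdanovich *et al.*, cond-mat/9807259.
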